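# Multiscale Dictionary Learning Below the Noise Level: Optimal Sample Complexity in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric Multi-Resolution Analysis (GMRA) learns a sparse dictionary for data lying within distance $\sigma$ of a $d$-dimensional manifold in $\mathbb R^D$. Maggioni, Minsker and Strawn proved that about $\varepsilon^{-1-d/2}$ samples give reconstruction error $O(\varepsilon)$, provided that $\varepsilon\gtrsim\sigma$ and that $\sigma$ is a small fraction of the reach.

In the same model, we determine the number of samples needed to recover the manifold to accuracy $\varepsilon$. The answer is sharp jointly in the accuracy, the confidence, the noise level and the ambient dimension, logarithms included. It holds for noise up to any fixed fraction of the reach smaller than one. It is attained by a variant of GMRA that does not know $\sigma$ and runs in time $O(Dn\log n)$. In particular, we obtain a tractable estimator with the rate $(\log n/n)^{2/(d+2)}$, which answers a question of Genovese, Perone-Pacifico, Verdinelli and Wasserman.

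## 1. Introduction

Data that stay close to a $d$-dimensional manifold can be compressed by covering the manifold with small flat pieces and recording, for each point, the index of a piece and $d$ coordinates. GMRA (Allard, Chen and Maggioni, 2012) builds such pieces at all scales by local principal component analysis (PCA). Its finite sample theory is due to Maggioni, Minsker and Strawn (2016), henceforth MMS. In their model the data have a density bounded above and below on the tube of radius $\sigma$ around a manifold of reach $\tau$. They show that, up to logarithms, $\varepsilon^{-1-d/2}$ samples yield a dictionary of size $O(\varepsilon^{-d/2})$ in which every point of the tube has a $(d+1)$-sparse approximation with error $O(\varepsilon)$. The constants are free of $D$. The theorem requires $\varepsilon\gtrsim\sigma$ and $\sigma<\tau/200$, so it tolerates the noise without removing it.

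Removing the noise is statistically possible. For fixed $D$ and $\sigma<\tau$, Genovese et al. (2012a) estimate the manifold in Hausdorff distance at the rate $(\log n/n)^{2/(d+2)}$, using maximum likelihood over a sieve of manifolds. They single out the search for a tractable estimator with this rate as perhaps the most important open question. The tractable methods known to us either stop at the noise level (Aamari and Levrard, 2018, 2019; Divol, 2021) or converge at the slower rates of least squares regression (Puchkin and Spokoiny, 2022; Aizenbud and Sober, 2021, 2025).

In this paper we keep the multiscale organization of GMRA and change the local fit. PCA minimizes the sum of all squared residuals in a cell. We minimize the sum of the $K$ largest ones. When $K$ is comparable to the number of points in the cell, the fit averages the noise. When $K$ is much smaller, it locates the boundary of the tube. One choice of $K$ turns out to be optimal in every regime.

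Section 2 defines the construction. Section 3 states the results and compares them with earlier work. Sections 4 and 5 contain the proofs, and the Appendix treats the initialization.

## 2. Geometric Multi-Resolution Analysis with a top-$K$ fit

We begin with an informal summary. Rescale so that $\tau=1$, and put

$$m=D-d,\qquad s=\frac{\sigma}{\sqrt m},\qquad n_*(\varepsilon,\delta)=\varepsilon^{-d/2}\left[\Big(1+\frac s\varepsilon\Big)\log\frac1{\varepsilon\delta}+\frac{\sigma^2}{\varepsilon(\varepsilon+s)}\right].$$

**Statement of results.** *From $O(n_*(\varepsilon,\delta))$ samples one can compute a dictionary such that, with probability $1-\delta$:*

1. *it has $O(\varepsilon^{-d/2})$ atoms, and each point is encoded with $d+1$ of them;*
2. *it describes the manifold to within $\varepsilon$ in Hausdorff distance;*
3. *each point $x$ of the tube is reconstructed with error at most $\operatorname{dist}(x,M)+\varepsilon$;*
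4. *the cost is linear in the size of the data matrix, up to one logarithm.*

*No method achieves the second property with $o(n_*)$ samples.*

### 2.1 Notation

We write $M_\sigma=\{x:\operatorname{dist}(x,M)\le\sigma\}$ for the tube, $T_y$ for the tangent space at $y\in M$, and $d_H$ for the Hausdorff distance. Balls $B(x,r)$ are closed, and $|B_k(r)|$ is the volume of a ball of radius $r$ in $\mathbb R^k$. The orthogonal projection onto a subspace $T$ is $P_T$, and $\angle(T,T')=\|P_T-P_{T'}\|$. The sub-Gaussian norm is $\|\cdot\|_{\psi_2}$. Positive constants $c,C$ may change from line to line. They depend only on the parameters $d,\kappa,V,\phi_1,\phi_2$ of Definition 1, and never on $D$, $\sigma$, $\varepsilon$ or $\delta$. Running times count real arithmetic operations.

### 2.2 Definition of the construction

A *frame* is a pair $F=(a,T)$ consisting of a centre $a\in\mathbb R^D$ and a $d$-dimensional subspace $T$. At scale $h$ it assigns to $x\in\mathbb R^D$ the coordinates

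$$u=P_T(x-a),\qquad w=P_{T^\perp}(x-a),\qquad \bar u=(1,u/h)\in\mathbb R^{d+1},$$

and it defines the cell $\mathcal C_F=\{x:\|u\|\le h,\ \|w\|\le1\}$. We write affine maps $T\to T^\perp$ as $u\mapsto L\bar u$ and use the Frobenius norm for $L$. Given a sample and an integer $K$, let

$$\Psi_F(L)=\frac1K\max_I\sum_{i\in I}\|w_i-L\bar u_i\|^2,$$

where $I$ ranges over the sets of $K$ sample points in $\mathcal C_F$. This function is convex in $L$.

The construction produces a family of frames at each scale $h=2^{-j}h_0$. The associated objects are as follows:

- the dictionary consists of the centres and orthonormal bases of the planes;
- $\widehat M_h$ is the union of the discs $a+(T\cap B(0,h))$;
- $\widehat P_h(x)=a+P_T(x-a)$, where $(a,T)$ is the frame whose centre is nearest to $x$.

There are three tuning constants, $A$, $\Theta$ and $h_0$, and we put $\lambda=\Theta^{3/2}$. The family at scale $h_0$ is given by Lemma 8. To pass from scale $2h$ to scale $h$, let $t=\log(1/\delta)+(d+2)\log(1/h)$ and perform four steps.

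1. **Noise level.** Read $\lceil At\rceil$ new points and set $\hat\sigma=2\max_i\operatorname{dist}(X_i,\widehat M_{2h})+2\lambda h^2$. Put
$$\hat s=\frac{\hat\sigma}{\sqrt m},\quad \hat p=\frac{h^2}{h^2+\hat s},\quad K=\big\lceil A\big(t+m(1-\hat p)^2\big)\big\rceil,\quad N=\Big\lceil\frac{AK}{\hat p\,h^d}\Big\rceil .$$
2. **Subdivision.** Place an $h/8$-dense set of $O(1)$ points in each disc of $\widehat M_{2h}$. From all these points keep a maximal $h/2$-separated subset. Each retained point $a$ inherits the plane $T$ of its disc.
3. **Candidates.** If $\lambda^{d+3}\hat s\le1$, the only candidate at $a$ is $(a,T)$. Otherwise the candidates are the frames $(a,T')$, with $T'$ in an $h$-net of the planes within angle $\lambda h$ of $T$.
4. **Fit.** Read $N$ new points. For each $a$, minimize $\Psi_F(L)$ over the candidates $F$ and over $\|L\|\le\lambda^2h^2$, up to an additive error $h^2(h^2+\hat s)$. The new frame is the graph of the chosen affine map, centred at its point above $u=0$.

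The procedure stops when the data run out or when some cell holds fewer than $K$ points. It uses neither $\sigma$ nor $\varepsilon$.

## 3. Main results

### 3.1 Finite sample bounds

The following is the $(\tau,\sigma)$-model of MMS.

**Definition 1.** Fix $d\ge1$, $\kappa\in(0,1)$, $V<\infty$ and $0<\phi_1\le1\le\phi_2<\infty$. For $0\le\sigma\le1-\kappa$, the class $\mathcal P_\sigma$ consists of the distributions $\Pi$ on $\mathbb R^D$ with the following property. There is a compact $d$-dimensional $C^2$ submanifold $M$ without boundary, of reach at least $1$ and volume at most $V$, such that $\Pi$ has a density with values in $[\phi_1,\phi_2]$ with respect to the uniform distribution on $M_\sigma$. For $\sigma=0$, "uniform" refers to the volume measure of $M$.

**Theorem 2.** *The constants $A,\Theta,h_0$ can be chosen, depending only on $d,\kappa,V,\phi_1,\phi_2$, so that the following holds for all $D>d$, $0\le\sigma\le1-\kappa$, $\Pi\in\mathcal P_\sigma$ and $0<\delta\le1/4$. With probability at least $1-\delta$, for every $0<\varepsilon\le c$, the construction completes a scale $h\asymp\sqrt\varepsilon$ after reading at most $Cn_*(\varepsilon,\delta)$ i.i.d. points. At this scale:*

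1. *the dictionary has at most $C\varepsilon^{-d/2}$ atoms, and $\widehat P_h(x)$ is a linear combination of $d+1$ of them;*
2. *$d_H(\widehat M_h,M)\le\varepsilon$;*
3. *for every $x\in M_\sigma$,*
$$\operatorname{dist}(\widehat P_h(x),M)\le\varepsilon,\qquad \Big|\,\|x-\widehat P_h(x)\|-\operatorname{dist}(x,M)\Big|\le\varepsilon;$$
4. *the construction costs at most $CDn_*(\varepsilon,\delta)\log\frac1{\varepsilon\delta}$ operations, and encoding a point of $M_\sigma$ costs at most $CD\log\frac1\varepsilon$.*

### 3.2 Optimality

**Theorem 3.** *There are $V_d,c_d>0$, depending only on $d$, with the following property. Let $D>d$, $0\le\sigma<1$, $0<\varepsilon\le c_d$ and $0<\delta\le1/4$. Suppose that an estimator based on $n$ points satisfies $d_H(\widehat M,M)\le\varepsilon$ with probability at least $1-\delta$ whenever the points are uniform on $M_\sigma$, for every $M$ of reach at least $1$ and volume at most $V_d$. Then $n\ge c_d\,n_*(\varepsilon,\delta)$.*

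**Corollary 4.** *Let $V\ge V_d$, $n\ge C$ and $\alpha=(m+\log n)/n$. Define*

$$\rho_n=\max\left\{\Big(\frac{\log n}n\Big)^{\frac2d},\ \min\Big\{(s\alpha)^{\frac2{d+2}},\,(s^2\alpha)^{\frac2{d+4}}\Big\}\right\}.$$

*Run the construction on $n$ points with $\delta=1/n$. With probability at least $1-1/n$ it takes time $O(Dn\log n)$, and its last completed scale satisfies parts 1–3 of Theorem 2 with $\varepsilon=C\rho_n$. Conversely, every estimator has Hausdorff error larger than $c\rho_n$ with probability greater than $1/4$ for some $\Pi\in\mathcal P_\sigma$.*

*Proof.* We have $(\log n/n)^{2/d}\le\rho_n\le C(\log n/n)^{2/(d+4)}$, so $\log(1/\rho_n)\asymp\log n$. When $\log\frac1{\varepsilon\delta}\asymp\log n$,

$$n_*(\varepsilon,\delta)\asymp\varepsilon^{-d/2}\big[\log n+(m+\log n)\min\{s/\varepsilon,\,s^2/\varepsilon^2\}\big].$$

Hence $n_*(\rho_n,\delta)\asymp n$ for both $\delta=1/n$ and $\delta=1/4$. Moreover $\varepsilon^{d/2}n_*$ is decreasing in $\varepsilon$. By (9) below, the last completed scale has $h^2\asymp\rho_n$. Now apply Theorems 2 and 3. ∎

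### 3.3 Connections to previous work and further remarks

At constant confidence, the sample complexity has the following special cases.

| Regime | $n_*$, up to constants |
|---|---|
| $\sigma\le\varepsilon$ | $\varepsilon^{-d/2}\log(1/\varepsilon)$ |
| $\sigma>\varepsilon$, $D$ fixed | $\sigma\,\varepsilon^{-1-d/2}\log(1/\varepsilon)$ |
| $\sigma>\varepsilon$, $m\ge\sigma^2/\varepsilon^2$ | $\varepsilon^{-d/2}\big(\log(1/\varepsilon)+\sigma^2/\varepsilon^2\big)$ |

The first row is the range covered by MMS. There we save a factor $1/\varepsilon$ in sample size, up to logarithms, with the same sparsity and the same order of dictionary size. For $\sigma=0$ and $d\ge3$ the mean squared error becomes $(\log n/n)^{4/d}$, in place of the $(\log n/n)^{4/(d+2)}$ of MMS and of Liao and Maggioni (2019). The Hausdorff rate $(\log n/n)^{2/d}$ for very small noise was already known for other estimators (Aamari and Levrard, 2018, 2019; Divol, 2021), and Kim and Zhou (2015) proved it optimal. The main new content is the range $\sigma\gg\varepsilon$.

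The model of Genovese et al. (2012a) is contained in Definition 1, by (2) below. Thus the second row answers their question for every fixed $\sigma$ below the reach. It also matches, up to the logarithm, the lower bound $(\sigma/n)^{2/(d+2)}$ that Aamari and Levrard (2019) prove in a larger noise model.

Among tractable denoising methods, Puchkin and Spokoiny (2022) obtain the error $(D\log n/n)^{2/d}\vee(D\sigma^2\log n/n)^{2/(d+4)}$ when $\sigma\lesssim n^{-2/(3d+8)}$. They allow more general centred noise. Aizenbud and Sober (2021, 2025) obtain $n^{-2/(d+4)}$, up to logarithms, for $C^2$ manifolds and uniform tubes with $\sigma/\tau$ small. Gaussian noise, studied for instance by Fefferman et al. (2019) and Li and Yao (2026), is a different problem. We know of no earlier result giving the sharp dependence on $D$ in the tube model.

Several ingredients are borrowed. Thin cells placed around a pilot estimate appear in Genovese et al. (2012a). Iterative reorientation of the cells is used by Puchkin and Spokoiny and by Aizenbud and Sober. The top-$K$ average is the empirical conditional value at risk of Rockafellar and Uryasev (2000), used as a loss by Fan et al. (2017). That extreme residuals improve on least squares for noise with a sharp edge is known in regression (Müller and Wefelmeyer, 2010). The bump constructions in Theorem 3 follow the lower bound papers cited above.

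The results have some limits. They concern a modified GMRA, and the lower bound concerns the Hausdorff loss. The output is a union of discs and need not be a manifold. The constants grow very quickly with $d$ and $1/\kappa$. We do not treat smoothness beyond $C^2$, or densities that vanish at the boundary of the tube.

## 4. Preliminaries

We use the following standard facts. Part (i) is from Federer (1959, Theorems 4.8 and 4.18). For the others see Niyogi, Smale and Weinberger (2008) and MMS (Sections 4 and 5). There (ii) is treated for $T=T_y$, and the inverse function theorem allows a slight tilt.

**Proposition 5.** *Let $M$ be as in Definition 1.*

*(i) A compact submanifold has reach at least $\tau$ if and only if $\operatorname{dist}(y'-y,T_y)\le\|y'-y\|^2/(2\tau)$ for all its points $y,y'$. If $y\in M$, $\xi\perp T_y$ and $\|\xi\|<1$, then $y$ is the unique point of $M$ nearest to $y+\xi$.*

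*(ii) There is $c_0>0$ with the following property. If $y\in M$, $\|a-y\|\le c_0$ and $\angle(T,T_y)\le c_0$, there is a $C^2$ map $f:T\cap B(0,2c_0)\to T^\perp$ with $\|Df\|\le1$ and $\|D^2f\|\le C$ whose graph $\{a+u+f(u)\}$ lies in $M$ and contains $M\cap B(y,c_0)$.*

*(iii) For $y,y'\in M$ we have $\angle(T_y,T_{y'})\le C\|y-y'\|$. For $r\le1$ we have $\operatorname{vol}(M\cap B(y,r))\asymp r^d$.*

*(iv) The Jacobian of $(y,\xi)\mapsto y+\xi$, for normal vectors with $\|\xi\|\le\sigma$, lies in $[(1-\sigma)^d,(1+\sigma)^d]$.*

Every $x\in M_\sigma$ is uniquely $y+\xi$ with $y\in M$, $\xi\perp T_y$ and $\|\xi\|\le\sigma$. Expanding the square and using (i) gives

$$\kappa\|y-y'\|^2\le\|x-y'\|^2-\|\xi\|^2\le2\|y-y'\|^2\qquad(y'\in M).\tag{1}$$

Let $\mu$ be the measure under which $y$ follows the volume measure of $M$ and $\xi$ is uniform in the normal ball of radius $\sigma$. By (iii) and (iv),

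$$c\mu\le\Pi\le C\mu,\qquad\text{and, if }\sigma>0,\qquad \frac{d\Pi}{dx}\ge\frac c{|B_m(\sigma)|}\ \text{ on }M_\sigma.\tag{2}$$

Under $\mu$, given $y$, we write $\xi=\|\xi\|\nu$, where $\nu$ is uniform on the unit normal sphere and independent of $\|\xi\|$. For $\sigma>0$ and $r>0$,

$$\mathbb P(\|\xi\|^2>\sigma^2-r)=1-(1-r/\sigma^2)_+^{m/2}\le\min\{1,r/s^2\}.$$

Considering the cases $\varepsilon\le s$ and $\varepsilon>s$ separately, we obtain, for all $\sigma\geq 0$, $\varepsilon>0$ and $\Gamma\ge1$,

$$\mathbb P\big(\|\xi\|^2>\sigma^2-\Gamma\varepsilon(s+\varepsilon)\big)\le\frac{4\Gamma\varepsilon}{s+\varepsilon}.\tag{3}$$

We also use three probabilistic facts. For the first two see Vershynin (2018, Theorems 3.4.6 and 8.1.6). The third is Markov's inequality.

- **(P1)** Let $\nu$ be uniform on the unit sphere of an $m$-dimensional space. Then $\mathbb E|\langle\nu,v\rangle|\ge c\|v\|/\sqrt m$ for $v$ in that space. If $G$ is a linear map of rank at most $d$ on that space, then $\|G\nu\|$ has $\psi_2$ norm at most $C\|G\|/\sqrt m$.
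- **(P2)** If a continuous process on the unit ball of $\mathbb R^q$ satisfies $Z_0=0$ and $\|Z_H-Z_{H'}\|_{\psi_2}\le b\|H-H'\|$, then $\sup|Z_H|\le Cb\sqrt{q+t}$ with probability at least $1-2e^{-t}$.
- **(P3)** If $W_1,\dots,W_N$ are i.i.d. with $\mathbb Ee^{W_i}\le1+q$, then $\sum W_i\le Nq+t$ with probability at least $1-e^{-t}$.

## 5. Proofs of the main results

### 5.1 Overview of the proofs

Theorem 2 is proved by induction on the scale. In a cell, $M$ is the graph of a function with affine Taylor approximation $L_F$. The tube contains the vertical ball of radius $\sigma$ around every point of this graph. This forces $\Psi_F(L)$ to be large when $L$ is far from $L_F$, regardless of the small tilt of the frame (Lemma 9).

The tilt does affect $\Psi_F(L_F)$, but only through a map of rank $d$. Its effect is therefore governed by $s=\sigma/\sqrt m$ (Lemma 10). If $s$ is small, the inherited frame is good enough. If $s$ is not small, then $m$ is bounded and a bounded number of tilts can be tried. This dichotomy lets $\sigma$ approach the reach.

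Theorem 3 combines an occupancy argument, for the logarithmic term, with Fano's inequality, for the other term.

### 5.2 Proof of Theorem 2

The constants are chosen in the order $A$, $\Theta$, $h_0$. Unless stated otherwise, $c$ and $C$ do not depend on $\Theta$ or $h_0$. Put

$$p=\frac{h^2}{h^2+s},\qquad\beta=h^2(h^2+s).$$

#### 5.2.1 Accurate frames

For $E\ge1$, call $F=(a,T)$ *$(E,h)$-accurate* if some $y\in M$, called the witness, satisfies $\|a-y\|\le Eh^2$ and $\angle(T,T_y)\le Eh$. We always assume that $Eh$ is below a sufficiently small constant. Let $f$ be given by Proposition 5(ii). Put $y_F=a+f(0)$ and $L_F\bar u=f(0)+Df(0)u$. Taylor's formula gives, for $\|u\|\le h$,

$$\|y_F-y\|,\ \|L_F\|,\ \|f(u)\|,\ h\|Df(u)\|\le CEh^2,\qquad\|f(u)-L_F\bar u\|\le Ch^2.\tag{4}$$

The angle between the graphs of two linear maps is at most the norm of their difference. So if $\|L-L_F\|\le E'h^2$, the frame defined by the graph of $L$ is $(E',h)$-accurate, with witness $y_F$.

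**Lemma 6.** *Let $F$ be $(E,h)$-accurate with witness $y$, and suppose that $\angle(T,T_y)\le\vartheta h$ with $1\le\vartheta\le E$. Let $T_0=T_{y_F}$ and $R=P_{T^\perp}-Df(0)P_T$. For $x=y'+\xi\in M_\sigma\cap\mathcal C_F$ and $v=y'-y_F$,*

$$\|v\|\le C\vartheta h,\qquad\|v\|\le2h+2\|P_T\xi\|,\qquad w-L_F\bar u=R\xi+Rv.$$

*Moreover $\|R\|\le2$, $\|Rv\|\le\|v\|^2$, $\|P_{T_0}R\|\le4\vartheta h$ and $\|R\xi\|^2\le\|\xi\|^2+\|P_{T_0}R\xi\|^2$.*

*Proof.* By (4) and Proposition 5(iii), $\angle(T,T_0)\le2\vartheta h$. Since $x-y_F=u+(w-f(0))$, we have $\|x-y_F\|\le1+\kappa/2$ and $\|P_{T_0}(x-y_F)\|\le5\vartheta h$. Apply Proposition 5(i) at $y_F$ and at $y'$:

$$\|v\|^2=\langle v,x-y_F\rangle-\langle v,\xi\rangle\le5\vartheta h\|v\|+\tfrac12(1+\kappa/2+\sigma)\|v\|^2 .$$

Thus $\|v\|\le20\vartheta h/\kappa$. In particular $y'$ lies on the graph of $f$, so $\|v\|\le2\|P_Tv\|=2\|u-P_T\xi\|$.

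The map $R$ is the projection onto $T^\perp$ along $T_0$, and $w-L_F\bar u=R(x-y_F)$. The remaining claims follow from $\|Df(0)\|\le1$, $R=RP_{T_0^\perp}$, $P_{T_0^\perp}R=P_{T_0^\perp}$ and Proposition 5(i). ∎

An *$h$-atlas* is a family of $(\Theta,h)$-accurate frames whose centres are $h/4$-separated, such that every point of $M$ is within $h$ of a centre.

**Lemma 7.** *An $h$-atlas has at most $Ch^{-d}$ frames, and $d_H(\widehat M_h,M)\le C\Theta h^2$.*

*Proof.* The witnesses are $h/8$-separated, so Proposition 5(iii) bounds their number. A point $a+u$ of a disc is within $\|f(u)\|$ of $M$. A point of $M$ within $h$ of $a$ has the form $a+u+f(u)$ with $\|u\|\le h$. Now use (4). ∎

**Lemma 8.** *If $\Theta$ is large enough and $h_0$ is small enough, an $h_0$-atlas can be computed with probability at least $1-\delta/2$ from $O(\log(1/\delta))$ points in time $O(D\log^2(1/\delta))$. The implied constants depend on $h_0$, and the procedure does not use $\sigma$.*

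The proof is given in the Appendix.

#### 5.2.2 The objective is large away from the manifold

In the next three lemmas, $F$ is a fixed $(E,h)$-accurate frame and $\hat\sigma\in[\sigma,3]$ is fixed. The numbers $\hat s,\hat p,K,N$ are as in Step 1, and $\Psi_F$ is computed from $N$ i.i.d. points. Since $\hat p\le p$ and $1-p=s/(s+h^2)$,

$$s\sqrt{(m+t)/K}\le2(s+h^2)/\sqrt A.\tag{5}$$

**Lemma 9.** *If $A$ is a large enough constant, then with probability at least $1-Ce^{-t}$ the cell contains at least $2K$ sample points and*

$$\Psi_F(L)\ge\sigma^2-C\beta+c\,\Delta(s+\Delta)\qquad\text{whenever }\Delta:=\|L-L_F\|\ge h^2 .$$

*Proof.* Let $\Pi_0$ be the law of $a+u+f(u)+z$, where $u$ is uniform on $T\cap B(0,h)$ and $z$ is independent and uniform on the shell

$$\{z\in T^\perp:(1-\hat p/2)\sigma^m\le\|z\|^m\le\sigma^m\}.$$

If $\sigma=0$, take $z=0$. These points lie in $M_\sigma\cap\mathcal C_F$, and (2) gives $\Pi\ge c\hat ph^d\Pi_0$. Write $\Pi$ as a mixture with $\Pi_0$ as one component. For large $A$, Chernoff's bound shows that at least $2K$ sample points come from this component, except with probability $e^{-K/2}$. Conditionally on the component labels, the first $2K$ of them are i.i.d. with law $\Pi_0$. We use only these points.

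On the shell, $\|z\|\ge\sigma/2$ and $\|z\|^2\ge\sigma^2-2\hat ps^2\ge\sigma^2-2\beta$. Let $H=L_F-L$, $g=f(u)-L_F\bar u$ and $\ell(H)=\langle z,H\bar u\rangle$. The residual is $z+H\bar u+g$, with $\|g\|\le Ch^2$. Hence

$$\|w-L\bar u\|^2\ge\sigma^2-C\beta-2|\langle z,g\rangle|+2\ell(H)+\tfrac12\|H\bar u\|^2.\tag{6}$$

We have $\|\bar u\|^2\le2$ and $\mathbb E\,\bar u\bar u^{\top}\succeq I/(d+2)$. Together with (P1), this gives

$$\mathbb E\ell(H)=0,\qquad\mathbb E|\ell(H)|\ge cs\|H\|,\qquad\|\ell(H)\|_{\psi_2}\le Cs\|H\|,\qquad\|\langle z,g\rangle\|_{\psi_2}\le Csh^2 .$$

Since $K\ge At$, Hoeffding's inequality gives, with probability at least $1-Ce^{-t}$,

$$\frac1K\sum_{i\le2K}|\langle z_i,g_i\rangle|\le Csh^2,\qquad\frac1{2K}\sum_{i\le2K}\bar u_i\bar u_i^{\top}\succeq cI .$$

Group the points into $K$ pairs. For the $k$th pair define

$$\varphi_k=\tfrac12(\ell_{2k-1}+\ell_{2k}),\qquad\varphi_k'=\max(\ell_{2k-1},\ell_{2k}).$$

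Then $\mathbb E\varphi_k=0$ and $\mathbb E\varphi_k'=\frac12\mathbb E|\ell_1-\ell_2|\ge cs\|H\|$. Both functions are positively homogeneous in $H$. Their increments are bounded by $|\ell_{2k-1}(H-H')|+|\ell_{2k}(H-H')|$, so the centred averages over $k$ have increments of $\psi_2$ norm at most $Cs\|H-H'\|/\sqrt K$. Apply (P2) in dimension $m(d+1)$ and use (5). With probability at least $1-4e^{-t}$, both averages are within $C(s+h^2)\|H\|/\sqrt A$ of their means, for all $H$.

Now $\Psi_F(L)$ is at least the mean squared residual of all $2K$ points. It is also at least the mean squared residual of the $K$ points obtained by taking from each pair the one with the larger $\ell(H)$. Use (6) in both bounds and average them:

$$\Psi_F(L)\ge\sigma^2-C\beta+c\Delta^2+cs\Delta-C(s+h^2)\Delta/\sqrt A .$$

For $\Delta\ge h^2$ and large $A$, the last term is absorbed by the two preceding ones. ∎

From now on $A$ is fixed.

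#### 5.2.3 The objective is small at the tangent plane

**Lemma 10.** *Suppose that the witness $y$ of $F$ satisfies $\angle(T,T_y)\le\vartheta h$, where $1\le\vartheta\le E$ and $\vartheta^{d+3}s\le1$. With probability at least $1-e^{-t}$,*

$$\Psi_F(L_F)\le\sigma^2+Ch^2(h^2+\hat s),$$

*where $C$ does not depend on $E$ or $\vartheta$.*

*Proof.* Let $W=(\|w-L_F\bar u\|^2-\sigma^2)_+\mathbf 1_{\mathcal C_F}(x)$. Then $\Psi_F(L_F)\le\sigma^2+K^{-1}\sum_iW_i$. We bound an exponential moment of $W$ under $\mu$, in the notation of Lemma 6.

Only points $y'$ with $\|v\|\le C\vartheta h$ contribute. For these, $\|P_TP_{T_{y'}^\perp}\|\le C\vartheta h$. Define

$$\gamma=1+\frac{\sqrt m}{\vartheta h}\big(\|P_T\nu\|+\|P_{T_0}R\nu\|\big)+\frac{\sqrt m\,|\langle R\nu,Rv\rangle|}{\|v\|^2}.$$

By (P1) and Lemma 6, $\|\gamma\|_{\psi_2}\le C$ conditionally on $y'$.

We claim that $x\in\mathcal C_F$ implies

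$$\|v\|\le Ch\,\gamma^{1/(d+2)}.\tag{7}$$

If $s\vartheta\gamma\le1$, then $\|v\|\le2h+2s\vartheta h\gamma\le4h$. Otherwise $\vartheta^{d+2}\le\vartheta^{d+3}s\gamma\le\gamma$, and (7) follows from $\|v\|\le C\vartheta h$.

Lemma 6, inequality (7) and $s\vartheta^2\le1$ now give, on the cell,

$$\|w-L_F\bar u\|^2\le\|\xi\|^2+s^2\vartheta^2h^2\gamma^2+2s\|v\|^2\gamma+\|v\|^4\le\|\xi\|^2+C\beta\gamma^2 .$$

Thus $W\le C\beta\gamma^2$, and $W=0$ unless $\|\xi\|^2>\sigma^2-C\beta\gamma^2$. By (3), the last event has probability at most $Cp\gamma^2$ given $(y',\nu)$. The indicator of (7) is at most $\gamma\min\{1,(Ch/\|v\|)^{d+2}\}$. For a large constant $C'$ we have $\mathbb E[\gamma^3e^{C\gamma^2/C'}\mid y']\le C$. By (2),

$$\mathbb E\,e^{W/(C'\beta)}-1\le Cp\int_M\min\{1,(Ch/\|y'-y_F\|)^{d+2}\}\,d\operatorname{vol}(y')\le Cph^d.$$

The integral is bounded by summing over dyadic shells. By (P3), with probability at least $1-e^{-t}$,

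$$\frac1K\sum_iW_i\le\frac{C\beta(Nph^d+t)}K\le\frac{C\beta p}{\hat p}=Ch^2(h^2+\hat s).\qquad∎$$

#### 5.2.4 The cost of one fit

**Lemma 11.** *Let $E=2\lambda$. With probability at least $1-e^{-t}$, $O(\log(1/h))$ projected subgradient steps minimize $\Psi_F$ over $\|L\|\le\lambda^2h^2$ to accuracy $h^2(h^2+\hat s)$. Each step costs $O(D)$ operations per point of the cell. Here the constants may depend on $\Theta$.*

*Proof.* A subgradient is $-\frac2K\sum_{i\in I}(w_i-L\bar u_i)\bar u_i^\top$, where $I$ indexes the $K$ largest residuals. It is found by linear-time selection. By Lemma 6 with $\vartheta=E$, we have $w_i-L\bar u_i=R\xi_i+O(h^2)$. So the norm of the subgradient is at most

$$Ch^2+C\max_{\|e\|=1}\Big(\frac1K\sum_{i\in I}\langle e,\xi_i\rangle^2\Big)^{1/2}.\tag{8}$$

Assume $s>0$, since otherwise the second term vanishes. For a fixed unit vector $e$ put $Q=\langle e,\xi\rangle^2/(C's^2)$, with $C'$ so large that $\mathbb E[e^Q\mid y']\le2$ under $\mu$. Points of the cell have $\|y'-y_F\|\le Ch$. Therefore the variable $(Q-\log(1/\hat p))_+\mathbf 1_{\mathcal C_F}$ has exponential moment at most $1+C\hat ph^d$.

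Apply (P3) to each $e$ in a $1/4$-net of the unit sphere with at most $9^D$ elements. The norm of a quadratic form is at most twice its maximum on this net. So, with probability at least $1-e^{-t}$, for all $I$ and all unit $e$,

$$\frac1K\sum_{i\in I}\langle e,\xi_i\rangle^2\le Cs^2\Big(1+\log\frac1{\hat p}+\frac{D+t}K\Big)\le C(s+h^2)^2\log\frac1h .$$

The last step uses (5) and $D\le(d+1)m$. Hence (8) is at most $G=C(\hat s+h^2)\sqrt{\log(1/h)}$. On a ball of radius $\lambda^2h^2$, $k$ projected subgradient steps achieve error $CG\lambda^2h^2/\sqrt k$. This proves the claim. ∎

#### 5.2.5 Putting all the bounds together

**The induction.** Lemma 8 gives an $h_0$-atlas. Suppose that a $2h$-atlas has been built, and condition on the data read so far. We show that Steps 1–4 produce an $h$-atlas. Take $\Theta$ so large that the constants $C\Theta$ arising from (4) and Lemma 7 are at most $\lambda=\Theta^{3/2}$, and that the constants $C\lambda$ are at most $\lambda^2$.

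We have $d_H(\widehat M_{2h},M)\le\lambda h^2$. By (2), each new point has $\|\xi\|\ge\sigma/2$ with probability at least $c$. We may assume that $A$ was chosen with $(1-c)^A\le e^{-1}$. Then, with probability at least $1-e^{-t}$,

$$\sigma\le\hat\sigma\le2\sigma+4\lambda h^2\le3 .$$

Condition also on such a value of $\hat\sigma$.

By (4), the frames of Step 2 are $(\lambda,h)$-accurate. So all candidates are $(2\lambda,h)$-accurate and satisfy $\|L_F\|\le\lambda^2h^2$. At each centre, one candidate satisfies the hypothesis of Lemma 10:

- If $\lambda^{d+3}\hat s\le1$, the single candidate does so with $\vartheta=\lambda$.
- Otherwise some element of the net does so with $\vartheta=1$, because $s\le1$. In this case $m<9\lambda^{2d+6}$, so the size of the net is bounded in terms of $\Theta$ and $d$.

Apply Lemmas 9 and 11 to every candidate, and Lemma 10 to the good one. Let $(F,L)$ be the selected pair and $\Delta=\|L-L_F\|$. Either $\Delta<h^2$, or

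$$c\Delta(s+\Delta)\le C\beta+Ch^2(h^2+\hat s)\le Ch^2(s+\lambda h^2).$$

In both cases $\Delta\le C\sqrt\lambda\,h^2=C\Theta^{3/4}h^2$. Fix $\Theta$ so large that this is at most $\Theta h^2$. The new frames are then $(\Theta,h)$-accurate.

The fit moves each centre by at most $\lambda^2h^2$, which is at most $h/8$ when $h_0$ is small. So the new centres are $h/4$-separated. Every point of $M$ is within $\lambda h^2+h/8+h/2+h/8\le h$ of one of them. We have obtained an $h$-atlas.

From here on, constants may depend on $\Theta$. The step fails with probability at most $Ch^{-d}e^{-t}=Ch^2\delta$. The sum over all scales is at most $\delta/2$ if $h_0$ is small. We now fix $h_0$, small enough also for the use of Proposition 5(ii) below.

**Sample size.** By definition,

$$N\asymp h^{-d}\Big[\Big(1+\frac{\hat s}{h^2}\Big)t+\frac{\hat\sigma^2}{h^2(h^2+\hat s)}\Big].$$

This expression is increasing in $\hat\sigma$, and $\sigma\le\hat\sigma\le2\sigma+Ch^2$. It follows that

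$$N\asymp n_*(h^2,\delta).\tag{9}$$

Since $n_*(4\varepsilon,\delta)\le2^{-d}n_*(\varepsilon,\delta)$, the total number of points read down to scale $h$ is at most $Cn_*(h^2,\delta)$.

**Reconstruction.** Let $x=y+\xi\in M_\sigma$. Let $(a,T)$ be the frame with the nearest centre, and let $y_a$ be its witness. Some frame has its witness within $2h$ of $y$, so the upper bound in (1) gives

$$\|x-y_a\|\le(\|\xi\|^2+8h^2)^{1/2}+2\Theta h^2 .$$

The lower bound in (1) then gives $\|y-y_a\|\le Ch$. Consequently $\operatorname{dist}(y,a+T)\le Ch^2$ and $\|P_T(x-a)\|\le\|y-a\|+\|P_T\xi\|\le Ch$. By Proposition 5(ii) and Taylor's formula, $\operatorname{dist}(\widehat P_h(x),M)\le Ch^2$. Hence

$$\|\xi\|-Ch^2\le\|x-\widehat P_h(x)\|=\operatorname{dist}(x,a+T)\le\|\xi\|+Ch^2 .$$

Take the coarsest scale with $Ch^2\le\varepsilon$. Together with Lemma 7, this proves parts 1–3.

**Running time.** We use neighbour lists, as in a cover tree. For each centre at scale $2h$, store the centres of that scale, and the points of Step 2 at scale $h$, that lie within distance $C'h$ of it. Here $C'$ is a large constant. The lists have bounded length, by separation and Proposition 5(iii). Each child is within $3h$ of its parent, so the new lists and the thinning in Step 2 are obtained from the parents' lists at cost $O(D)$ per centre.

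Let $x=y+\xi\in M_\sigma$. At scale $h$, the nearest centre is within $Ch$ of $y$, as just shown. By Lemma 6, so is the centre of every candidate cell containing $x$. Thus $x$ lies in $O(1)$ cells. These cells and the nearest centre are found by descending through the lists in time $O(D\log(1/h))$.

Step 1 costs $O(Dth^{-d})=O(DN)$. By Lemma 11, all fits at scale $h$ together cost $O(DN\log(1/h))$. Summing over the scales and adding the cost in Lemma 8 proves part 4. ∎

### 5.3 Proof of Theorem 3

In this section constants depend only on $d$. Write points as $(u,w)\in\mathbb R^d\times\mathbb R^m$, and put $p=\varepsilon/(s+\varepsilon)$.

#### 5.3.1 A family of tubes

Fix a smooth closed hypersurface $M_0\subset\mathbb R^{d+1}\subset\mathbb R^D$ of reach at least $4$ that contains the disc $\{(u,0):\|u\|\le3\}$. By Proposition 5(i), any other point of $M_0$ with $\|u\|<3$ has $\|w\|\ge8$. Put $V_d=2\operatorname{vol}(M_0)$.

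Let $h=b_0\sqrt\varepsilon$, with $b_0$ a large constant. Choose $3h$-separated points $u_1,\dots,u_J$ in $B(0,1/2)$, with $J\ge ch^{-d}$. Let $\psi$ be smooth and supported in the open unit ball, with $0\le\psi\le1=\psi(0)$. For unit vectors $e_1,\dots,e_J\in\mathbb R^m$ set

$$g(u)=8\varepsilon\sum_l\psi\big((u-u_l)/h\big)\,e_l .$$

Let $M=\Phi(M_0)$, where $\Phi(u,w)=(u,w+\chi(\|w\|^2)g(u))$ and $\chi$ is a smooth cutoff equal to $1$ near $0$ and to $0$ beyond $1$. Thus $M$ is $M_0$ with the disc replaced by the graph of $g$.

For $b_0$ large and $\varepsilon$ small, we have $\operatorname{vol}(M)\le V_d$ and $\|Dg\|\le h/12$, and each of $\|D^2g\|$, $\|D\Phi-I\|$, $\|D^2\Phi\|$ is at most $1/6$. For $y,y'\in M_0$, Taylor's formula gives

$$\operatorname{dist}\big(\Phi y'-\Phi y,\,D\Phi(y)T_y\big)\le\big(\tfrac76\cdot\tfrac18+\tfrac1{12}\big)\|y'-y\|^2\le\tfrac12\|\Phi y'-\Phi y\|^2 .$$

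So $M$ has reach at least $1$. If two parameter choices have $\|e_l-e_l'\|\ge1/2$ for some $l$, the two manifolds are at Hausdorff distance at least $4\varepsilon/\sqrt2>2\varepsilon$. An $\varepsilon$-accurate estimator therefore distinguishes them.

The tube can depend on $g$ only in the region $\|u\|\le2$, $\|w\|\le2$. There, with $z=w-g(u)$ and hence $\|z\|\le3$, Taylor's formula gives

$$\|v-u\|^2+\|w-g(v)\|^2\ge\|z\|^2+\tfrac12\|v-u\|^2-2\langle Dg(u)^\top z,v-u\rangle .$$

So the left side is minimized at some $v$ with $\|v-u\|\le12\|Dg(u)\|\le h$. Moreover, the section $S(u)$ of the tube above $u$ satisfies

$$\{\|z\|\le\sigma\}\subset S(u)-g(u)\subset\{\|z\|^2-2\|Dg(u)^\top z\|^2\le\sigma^2\}.\tag{10}$$

It follows that the tube does not depend on the $e_l$ outside the cylinders $Z_l=\{\|u-u_l\|<h,\ \|w\|\le2\}$. Inside $Z_l$ it depends only on $e_l$, through an orthogonal map of $\mathbb R^m$. Hence all the tubes have the same volume. Each cylinder has a probability $\pi\le Ch^d$ that does not depend on the parameters.

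In $Z_l$, the outer set in (10) lies in the ball of radius $\sigma$ stretched by a factor $1+C\varepsilon$ along $e_l$. So for $\sigma>0$, the conditional law of $z$ given $u$ is at most twice the law of $z'=\xi+C\varepsilon\langle e_l,\xi\rangle e_l$, with $\xi=\|\xi\|\nu$ uniform in the ball. For $|r|\le16\varepsilon$,

$$\|z'+re_l\|^2\le\|\xi\|^2+C\varepsilon(s+\varepsilon)\gamma,\qquad\gamma=1+\sqrt m\,|\langle e_l,\nu\rangle|,\qquad\mathbb E\gamma^2\le4 .$$

Applying (3) conditionally on $\nu$, we obtain

$$\mathbb P(\|z+re_l\|>\sigma\mid u)\le Cp,\qquad\mathbb E\big[(\|z+re_l\|^2-\sigma^2)_+\mid u\big]\le C\varepsilon^2.\tag{11}$$

#### 5.3.2 The logarithmic term

Fix a unit vector $e$ and let $e_l=\omega_le$, with independent uniform signs $\omega_l$. Call an observation in $Z_l$ *revealing* if it lies outside the tube obtained by reversing $\omega_l$. This event has a probability $q$ that does not depend on $l$ or $\omega$. For $\sigma>0$ it requires $\|z+2g(u)\|>\sigma$, so (11) gives $q\le Ch^dp$. For $\sigma=0$ the same bound holds because $p=1$.

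All the densities equal the same constant on their supports. So the posterior is uniform on the sign vectors consistent with the data. If $U$ cylinders contain no revealing observation, the chance of identifying $\omega$ is at most $2^{-U}$. Multinomial counts are negatively associated (Joag-Dev and Proschan, 1983), and $q\le1/2$. Therefore

$$1-\delta\le\mathbb E2^{-U}\le\big(1-\tfrac12(1-q)^n\big)^J\le\exp\big(-\tfrac J2e^{-2nq}\big).$$

This gives $2nq\ge\log(J/(4\delta))$. For small $\varepsilon$ we conclude that

$$n\ge c\,\varepsilon^{-d/2}\Big(1+\frac s\varepsilon\Big)\log\frac1{\varepsilon\delta}.\tag{12}$$

#### 5.3.3 The remaining term

Since $\sigma^2/(\varepsilon(\varepsilon+s))\le ms/\varepsilon$, inequality (12) suffices when $m$ is bounded or $\sigma=0$. Assume then that $m$ is large and $\sigma>0$. Fix $e_2,\dots,e_J$, and let $e_1$ be uniform on a $1/2$-separated subset of the unit sphere with at least $e^{cm}$ elements.

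Put $b=s\min\{s,\varepsilon\}$. Let $Q$ be the law on $\{\|u-u_1\|<h\}\times\mathbb R^m$ with density proportional to $\exp(-(\|w\|^2-\sigma^2)_+/b)$. Its normalizing constant is $\Xi\,|B_d(h)|\,|B_m(\sigma)|$, where

$$\Xi=1+\frac1{2s^2}\int_0^\infty\Big(1+\frac r{\sigma^2}\Big)^{m/2-1}e^{-r/b}\,dr\le1+\frac1{2s^2}\int_0^\infty e^{r/(2s^2)-r/b}\,dr\le1+\frac b{s^2}.$$

Conditionally on falling in $Z_1$, an observation is uniform on a set of volume at least $|B_d(h)|\,|B_m(\sigma)|$. By (11), the Kullback–Leibler divergence of this law from $Q$ is at most

$$\log\Xi+\frac{C\varepsilon^2}b\le\frac{C\varepsilon(\varepsilon+s)}{s^2}.$$

The law outside $Z_1$ does not depend on $e_1$. So the mutual information between $e_1$ and the sample is at most $Cn\pi\,\varepsilon(\varepsilon+s)/s^2$. Fano's inequality requires it to be at least $cm$. Hence

$$n\ge c\,\varepsilon^{-d/2}\frac{\sigma^2}{\varepsilon(\varepsilon+s)}.$$

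Together with (12), this proves the theorem. ∎

## Appendix: Proof of Lemma 8

Write the observations as $X_i=Y_i+\xi_i$. Put $\zeta=h_0^2/30$, and assume $3\zeta<\kappa$. We first show that a batch of bounded size yields, in time $O(D)$ and with probability at least $0.9$, a set $Z$ of bounded size with $d_H(Z,M)\le10\zeta$. Here "bounded" allows dependence on $\zeta$.

**Large codimension.** Let $k=\lceil\zeta^{-2}\rceil$. By (2), a bounded batch has, with probability $0.95$, at least $k+1$ of the $Y_i$ in every ball of radius $\zeta$ centred on $M$. By (2) and Markov's inequality, each of the inequalities

$$\sigma^2-\|\xi_i\|^2\le\zeta^2,\qquad|\langle\xi_i,\xi_j\rangle|\le\zeta^2,\qquad|\langle\xi_i,Y_i-Y_j\rangle|\le\zeta\|Y_i-Y_j\|\qquad(i\ne j)$$

fails with probability at most $C/(m\zeta^4)$. So there is $m_1$ such that, for $m\ge m_1$, they all hold with probability $0.95$. With $r=\|Y_i-Y_j\|$, they imply

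$$\big|\,\|X_i-X_j\|^2-2\sigma^2-r^2\big|\le4\zeta r+4\zeta^2 .$$

The $k$ nearest neighbours $X_j$ of $X_i$ therefore satisfy $\|X_i-X_j\|^2\le2\sigma^2+9\zeta^2$, and hence $r\le7\zeta$. The mean of their noise vectors has squared norm at most $1/k+\zeta^2\le2\zeta^2$. So the mean of these neighbours is within $9\zeta$ of $Y_i$. Let $Z$ be the set of these means.

**Small codimension.** Let $m<m_1$, so that $D$ is bounded. We keep the points farthest from the boundary of the tube, an idea used for planar curves by Genovese et al. (2012b).

A ball of radius $r\le\zeta$ centred in $M_\sigma$ has $\Pi$-mass bounded below in terms of $r$ and $m_1$. Indeed, if $\sigma\le r/4$, it contains all fibres over a ball of radius $r/2$ in $M$. Otherwise it contains a Euclidean ball of radius $r/4$ lying in $M_\sigma$. In both cases (2) applies. Hence, with probability $0.9$, a bounded batch satisfies

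$$M_\sigma\subset\Omega:=\bigcup_iB(X_i,\zeta)\subset M_{\sigma+\zeta}.$$

Fix a $\zeta$-dense grid in $\mathbb R^D$. Let $r_i$ be the distance from $X_i$ to the nearest grid point outside $\Omega$. Then

$$\sigma-\|\xi_i\|\le r_i\le\sigma+4\zeta-\|\xi_i\| .$$

For the upper bound, follow the normal ray from $Y_i$ through $X_i$ to distance $\sigma+3\zeta<1$ from $M$, and move to the nearest grid point. That grid point lies outside $M_{\sigma+\zeta}$.

Let $Z=\{X_i:r_i\ge\max_jr_j-5\zeta\}$. Every point of $M$ is within $\zeta$ of some $X_i$, and each such $X_i$ belongs to $Z$. Also $\max_jr_j\ge\sigma-\zeta$, so every $X_i\in Z$ has $\|\xi_i\|\le10\zeta$.

**Confidence.** We use the majority device of Nemirovski and Yudin (1983). Process $O(\log(1/\delta))$ batches, and keep an output that is within Hausdorff distance $20\zeta$ of more than half of the outputs. By Hoeffding's inequality, with probability at least $1-\delta/2$ such an output $Z$ exists and satisfies $d_H(Z,M)\le30\zeta=h_0^2$.

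**Frames.** Take as centres a maximal $h_0/2$-separated subset of $Z$. For a centre $a$, let $y$ be its nearest point on $M$. Choose $z_1,\dots,z_d\in Z\cap B(a,h_0)$ maximizing the volume spanned by the vectors $z_i-a$, and let $T$ be their span.

By Proposition 5(ii), one admissible choice has $z_i-a=\frac{h_0}2b_i+O(h_0^2)$, where $(b_i)$ is an orthonormal basis of $T_y$. So the maximal volume is at least $ch_0^d$. The matrix with columns $z_i-a$ therefore has smallest singular value at least $ch_0$. By Proposition 5(i), each column is within $Ch_0^2$ of $T_y$. Thus $\angle(T,T_y)\le Ch_0$, with $C$ independent of $h_0$ and $\Theta$. For $\Theta\ge C$, these frames form an $h_0$-atlas. ∎
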